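# Approximating the Number of Searchers Needed to Clear a Polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many searchers with omnidirectional vision are needed to find an arbitrarily fast intruder in a polygon. Earlier guarantees for this problem are worst-case bounds, which can exceed the optimum by a factor of $\Omega(\log n)$ even for simple $n$-gons. We give a polynomial-time 2-approximation for simple polygons. It rests on a recursive parameter of a triangulated polygon, the *branching depth*. We show that an intruder can evade any team smaller than the branching depth, and that a team of twice this size always succeeds. For polygons with holes, we give a polynomial-time $O(\log n)$-approximation.

## 1 Introduction

In the polygon search problem of Suzuki and Yamashita [13], also called visibility-based pursuit-evasion, a team of searchers moves through a polygon $P$. An intruder, who knows their plan and can move at any speed, tries to stay out of sight. The *search number* $ps(P)$ is the size of the smallest team that is certain to see the intruder. We consider searchers who see in all directions, and ask how well $ps(P)$ can be approximated in polynomial time.

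Whether one searcher suffices for a simple polygon can be decided in polynomial time [9]. Much less is known about teams. Guibas, Latombe, LaValle, Lin and Motwani [7] proved that computing $ps(P)$ is NP-hard for polygons with holes. The complete algorithm of Stiffler and O'Kane [11] takes time doubly exponential in the number of searchers, and sampling-based methods such as [8] give no guarantee on the size of the team. Efrat et al. [3] minimize the number of guards in a different model, where the guards must form a chain across the polygon.

The known guarantees for teams are worst-case bounds. A simple $n$-gon can be searched by $O(\log n)$ searchers, and one with $h$ holes by $O(\sqrt h+\log n)$ searchers [7]. Yamashita, Umemoto, Suzuki and Kameda [14] gave sharp logarithmic bounds for simple polygons, even for searchers who carry only a flashlight. Read as approximation algorithms, these results have ratios $O(\log n)$ and $O(\sqrt h+\log n)$. To our knowledge, no better ratios were known.

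We improve the first ratio to 2 and the second to $O(\log n)$. Section 3 defines the *branching depth* $br(P)$ of a triangulated simple polygon. Section 4 constructs a schedule with $2\,br(P)$ searchers, and Section 5 shows that every schedule needs at least $br(P)$. Thus
$$br(P)\le ps(P)\le 2\,br(P).$$
The appendix computes the depth and the schedule in polynomial time. Section 6 treats polygons with holes.

Several ingredients are classical. Three branches that each need $k$ searchers force one more in a tree [10], and this argument was applied to specially built polygons in [7, 14]. The converse for trees comes from removing a path and recursing [4]. Biedl and Demontigny [2] remove a strip of triangles together with part of its surroundings, and so bound the drawing height of maximal outerplanar graphs within a factor of 2. Our recursion has the same form, with surroundings given by two levels of Suri's window partition [12]. Two levels are far enough for the lower bound to hold in every simple polygon, and near enough to be swept by two searchers.

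## 2 Preliminaries

Polygons are closed sets with $n$ vertices and rational coordinates. Except in Section 6, $P$ is simple. A point $p$ *sees* $q$ if the segment $pq$ lies in $P$. This relation is closed.

**Searching.** A *schedule* assigns to each searcher a continuous path in $P$ over a common compact time interval. An *intruder* is another such path, and it is *detected* if some searcher sees it at some time. A schedule *clears* a set $Q\subseteq P$ if it detects every intruder that stays in $Q$ throughout. So $ps(P)$ is the least number of searchers that can clear $P$. Starting positions do not matter, and zero searchers clear the empty set. By closedness, a compact set that is unseen at time $t$ is also unseen at all times near $t$.

**Triangulations.** Fix a triangulation of $P$. A *directed diagonal* $d$ is a diagonal together with a choice of one of the two closed subpolygons that it bounds, denoted $P_d$. A *strip* is a sequence of triangles that forms a path in the dual tree. An *exit* of a strip is a diagonal with exactly one incident triangle in the strip, directed away from the strip.

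**Pockets.** Let $R\subseteq P$ be a simple polygon with an edge $c$, such that all its other edges lie on $\partial P$. Shortest paths between points of $R$ stay in $R$. Delete from $R$ all points that see some point of $c$. The components of the remainder are the *pockets* of $(R,c)$. We use the following standard facts (see [5, 6, 12]).

- The pockets can be computed in polynomial time.
- The closure $\overline K$ of a pocket $K$ is a simple polygon with an edge $w$, its *window*, such that $K=\overline K\setminus w$. All its other edges lie on $\partial P$.
- The window is part of a segment in $R$ that starts on $c$.

Both angles of $\overline K$ at $w$ are less than $\pi$, since otherwise the line of sight along $w$ would reach $K$. Hence $K$ contains the shortest path between any two of its points.

## 3 Hideouts and Branching Depth

**Definition 1.** Let $d$ be a directed diagonal. A *hideout* of $d$ is a pocket of $(\overline K,w)$, where $K$ is a pocket of $(P_d,d)$ and $w$ is its window.

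**Observation 1.**

1. The hideouts of $d$ are the components of the set $F_d$ of those points in $P_d$ that cannot reach $d$ by a path of at most two segments in $P$.
2. If $P_{d'}\subseteq P_d$, then every hideout of $d'$ lies in a hideout of $d$.

*Proof.* Let $p$ lie in a pocket of $(P_d,d)$ with window $w$. If $p$ sees a point of $w$, then it reaches $d$ with two segments. Conversely, take a path of two segments from $p$ to $d$, stopped where it first meets $d$. All points of the last segment see $d$, so the first segment meets $w$. Hence $F_d$ is the union of the hideouts. These are disjoint, connected and relatively open, which proves (1).

Every path from $P_{d'}$ to $d$ meets $d'$. So $F_{d'}\subseteq F_d$, and (2) follows. ∎

**Definition 2.** A set $Q\subseteq P$ is *1-branching* if it is non-empty. For $k\ge1$, a directed diagonal $d$ is *$k$-deep* (for $Q$) if $Q\cap K$ is $k$-branching for some hideout $K$ of $d$. The set $Q$ is *$(k+1)$-branching* if some triangle has three sides that, directed away from it, are $k$-deep diagonals.

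The *branching depth* $br(Q)$ is the largest $k$ for which $Q$ is $k$-branching, with $br(\emptyset)=0$.

By induction, a superset of a $k$-branching set is $k$-branching. In particular, a $(k+1)$-branching set is $k$-branching. Also by induction, a $k$-branching set has at least $3^{k-1}$ points and contains a finite $k$-branching subset. The depth is finite by Section 5. Finally, Observation 1(2) gives the following monotonicity:

> (M) If $d'$ is $k$-deep and $P_{d'}\subseteq P_d$, then $d$ is $k$-deep.

**Lemma 1.** *If $k\ge1$ and $br(Q)\le k$, then there is a strip none of whose exits is $k$-deep for $Q$.*

*Proof.* Call a diagonal *critical* if both of its directions are $k$-deep.

Assume first that no diagonal is critical. Start at any triangle, and keep crossing $k$-deep diagonals in their direction. We never turn back, so we reach a triangle with no $k$-deep exit. This triangle is the strip.

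Now assume that some diagonal is critical. By (M), every diagonal between two critical ones in the dual tree is critical. No triangle has three critical sides, since $br(Q)\le k$. So the triangles incident to critical diagonals form a strip. Let $d$ be an exit. Its triangle in the strip has a critical side, so the reverse of $d$ is $k$-deep by (M). Since $d$ is not critical, it is not $k$-deep. ∎

## 4 From Depth to Search Schedule

We first show that a single searcher, walking back and forth on an edge, reduces a subpolygon to its pockets.

**Lemma 2.** *Let $(R,c)$ be as in Section 2, and let $Q\subseteq P$. Assume that $m$ searchers can clear $Q\cap K$ for every pocket $K$ of $(R,c)$. Then $m+1$ searchers can clear $Q\cap R$, with one of them staying on $c$.*

*Proof.* Let $a,b$ be the ends of $c$, and let $B$ be the rest of $\partial R$, traversed from $a$ to $b$. Consider a point $s\in B$ that is in no pocket. The points of $c$ that see $s$ form a non-empty closed segment $I(s)$, because $R$ is simply connected. Let $z(s)$ be the end of $I(s)$ nearest to $a$. This point is $a$, or it is collinear with $s$ and a vertex of $R$. Hence $z$ consists of polynomially many continuous monotone pieces. By closedness, its one-sided limits at $s$ lie in $I(s)$.

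Call the searcher on $c$ the *leader*. An imaginary target $s$ travels along $B$ from $a$ to $b$, and the leader stands at $z(s)$. Where $z$ jumps, the target waits while the leader moves within $I(s)$.

Suppose that the target reaches the first end $s^-$ of the window $w$ of a pocket $K$. The leader moves within $I(s^-)$ to a point of $c$ that is collinear with $w$ and sees all of it. The leader *pauses* there while the other $m$ searchers clear $Q\cap K$. Then the target jumps to the other end $s^+$ of $w$, and the leader moves within $I(s^+)$ to $z(s^+)$.

Assume for contradiction that some intruder stays in $Q\cap R$ and is not detected. During the pause for $K$ it cannot touch $w$, and it cannot stay inside $K$. So it avoids $\overline K$ during that pause. This property survives small perturbations of the intruder's path, and so does being undetected. We no longer need $Q$, so we may assume that the intruder stays in the interior of $R$.

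Let $\Gamma$ be the closed curve that follows $B$ from $a$ to the target, goes straight to the leader, and returns along $c$ to $a$. Every point of $\Gamma$ is on $\partial R$ or is seen by the leader, so the intruder is never on $\Gamma$. Thus the winding number of $\Gamma$ around the intruder is constant while $\Gamma$ moves continuously. A jump of the target adds $\partial\overline K$ to $\Gamma$, because the leader is collinear with $w$. This does not change the winding number either, since the intruder is outside $\overline K$.

But the winding number is $0$ when the target is at $a$, and $\pm1$ when it is at $b$. This is a contradiction. ∎

**Theorem 1.** *Every set $Q\subseteq P$ can be cleared by $2\,br(Q)$ searchers. In particular, $ps(P)\le 2\,br(P)$.*

*Proof.* We show by induction on $k$ that $2k$ searchers suffice if $br(Q)\le k$. For $k=0$ the set $Q$ is empty. For $k\ge1$, let $\Delta_1,\dots,\Delta_r$ be the strip from Lemma 1.

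Let $d$ be an exit. Every hideout $K$ of $d$ has $br(Q\cap K)\le k-1$, so $2k-2$ searchers can clear $Q\cap K$. Apply Lemma 2 to each pocket of $(P_d,d)$, and then to $(P_d,d)$ itself. This shows that $2k$ searchers can clear $Q\cap P_d$ while one of them, the leader, stays on $d$.

The schedule has $r$ phases. In phase $i$ the leader stays in $\Delta_i$, and the team clears $Q\cap P_d$ for each exit $d$ on $\Delta_i$. If $i<r$, the leader then moves to the common side of $\Delta_i$ and $\Delta_{i+1}$.

Consider an undetected intruder that stays in $Q$. The leader sees all of $\Delta_i$ during phase $i$, so the intruder remains behind one side of $\Delta_i$ for the whole phase. This side is not an exit, or the intruder would be detected. By induction on $i$, it is not the side shared with $\Delta_{i-1}$. So it is the side shared with $\Delta_{i+1}$, which is impossible for $i=r$. ∎

**Comparison to [7, 14].** The bounds in these papers are logarithmic in the number of vertices, the number of reflex vertices, the bushiness, or the guard number. All four are $\Theta(n)$ for a comb, that is, a straight corridor with many long thin teeth. Yet one searcher clears a comb by walking along the corridor. By Theorem 2 below, our schedule uses two.

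## 5 From Search Schedule to Depth

We now show that a successful schedule bounds the depth. The idea is as follows. A searcher who looks into a hideout of $d$ is too far from $d$ to see anything on its other side. So whenever the whole team is occupied with one of three hideouts, the intruder can move freely between the other two. Since the intruder knows the schedule, it can pick the one that the team will not attack next.

For a finite non-empty set $S\subseteq P$, let $H(S)$ be the union of the shortest paths between points of $S$. This set is compact and path-connected.

**Lemma 3.** *Let $S$ be finite and $k$-branching. Consider a schedule in which, at every time, at most $k-1$ searchers see a point of $H(S)$. Then the schedule does not clear $H(S)$.*

*Proof.* We use induction on $k$. If $k=1$, the intruder stays at a point of $S$.

For $k\ge2$, take the three sides $d_1,d_2,d_3$ from Definition 2, with hideouts $K_1,K_2,K_3$ such that each $S_i=S\cap K_i$ is $(k-1)$-branching. Put $H_i=H(S_i)$, and put $G_i=H(S_j\cup S_l)$ where $\{i,j,l\}=\{1,2,3\}$.

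Then $H_i\subseteq K_i$, while $G_i$ lies in the closed subpolygon on the other side of $d_i$. No searcher can see both a point of $H_i$ and a point of $G_i$. Otherwise the two lines of sight would form a path of two segments that starts in $K_i$ and meets $d_i$, contrary to Observation 1(1).

Call a time *$i$-busy* if at least $k-1$ searchers see a point of $H_i$. At such a time no other searcher sees any point of $H(S)$, and so $G_i$ is unseen. The three sets of busy times are compact. They are disjoint, because $H_j\subseteq G_i$ for $j\ne i$. If there is no busy time, we apply induction to $S_1$ and are done.

Otherwise let $\tau_1$ be the first busy time, and say it is $i_1$-busy. Given $\tau_r$ and $i_r$, let $\tau_{r+1}$ be the first later time that is $i_{r+1}$-busy for some $i_{r+1}\ne i_r$. This sequence is finite, since disjoint compact sets have positive distance. The times $\tau_r$ cut the schedule into closed intervals.

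For each interval, choose an index $j$ that differs from $i_r$ for every $\tau_r$ at its ends. No time in the interval is $j$-busy. By induction, there is an undetected intruder in $H_j$ during the interval.

It remains to join these intruders. The two that meet at time $\tau_r$ both lie in $G_{i_r}$. This set is path-connected, and it is unseen during a neighbourhood of $\tau_r$. So within that neighbourhood we can pass from one to the other inside $G_{i_r}$. ∎

**Theorem 2.** *Every simple polygon satisfies $ps(P)\ge br(P)$.*

*Proof.* If $P$ is $k$-branching, then it has a finite $k$-branching subset. By Lemma 3, no schedule with $k-1$ searchers clears $P$. ∎

Theorems 1 and 2, together with the appendix, give our main result.

**Theorem 3.** *Given a simple polygon $P$, one can compute in polynomial time a schedule that clears $P$ with at most $2\,ps(P)$ searchers.*

## 6 Polygons with Holes

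Now let $P$ be connected and bounded by pairwise disjoint simple polygons. We cut $P$ recursively along cycles that few searchers can watch. If such a cycle becomes expensive, then it either has a shortcut or encloses a grid in which the intruder can hide. This dichotomy is familiar from planar separators [1]. Here we measure length in searchers.

**A plane graph.** Triangulate $P$ and call the triangles *cells*. For every two cells (possibly equal) that contain mutually visible points, fix a segment in $P$ that joins them. Call it a *witness*, and call its ends *posts*. A witness can be chosen on a line through two vertices of $P$, so all of them can be found in polynomial time. Every cell contains a post.

Refine the triangulation so that every witness is a union of edges. The resulting edges and faces are *free*. In each hole, and in the exterior, add one vertex adjacent to all vertices on that boundary component. The new edges and faces are *dummies*. We obtain a triangulation of the sphere of polynomial size. A *disc* is a union of faces that is bounded by a simple cycle.

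**Costs.** A *link* is a walk along free edges, all of which are completely seen by one post. Every free edge is a link. The *cost* of a walk or cycle is the least number of links in a partition of it into links and dummy edges.

Cost is subadditive. It does not increase when we pass from a walk to a subwalk, or when we delete a closed subwalk. A subpath of a cycle costs at most one more than the cycle. Let $\operatorname{dist}_D$ denote the minimum cost of a walk inside a disc $D$. Costs and distances are computable in polynomial time by shortest paths over pairs (vertex, post).

We need two properties.

- **(P1)** If a cycle has cost $c$, then $c$ searchers can see all its points in $P$. Indeed, a vertex in $P$ has at most one dummy edge, so each such point lies on a free edge of the cycle.
- **(P2)** For every $s\in P$ there is a vertex $v_s$ with the following property. If $s$ sees a point of a free face, then every vertex of that face has a walk of cost at most 3 to $v_s$. To see this, let $v_s$ be a vertex of a cell containing $s$. Use one link inside the cell containing the face, one along the witness, and one inside the cell of $s$.

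**Lemma 4.** *Let the boundary of a disc $D$ be divided into four consecutive paths $L,T,R,B$. If $\operatorname{dist}_D(L,R)\ge q$ and $\operatorname{dist}_D(T,B)\ge q$, then $q\le 6\,ps(P)+24$.*

*Proof.* Assume that $q>24$. For a vertex of $D$, let $x,x',y,y'$ be its distances to $L,R,T,B$, respectively. Each of these functions changes by at most 1 along an edge, and is constant on the vertices of a dummy face of $D$. Extend them affinely over the faces. Then $x+x'\ge q$ and $y+y'\ge q$ everywhere in $D$.

Let $A$ be the set of the $q-24$ numbers of the form $i+\frac12$, with $i$ an integer, between $12$ and $q-12$. For $a\in A$, the level set $\{x=a\}$ avoids the dummy faces and so lies in $P$. It consists of arcs and closed curves, avoids $L\cup R$, and meets $T$ an odd number of times. Hence one of its arcs joins $T$ to $B$. Choose a subarc $V_a$ that starts where $y=5$, ends where $y'=5$, and has $y,y'\ge5$ throughout. Symmetrically, define arcs $W_b\subseteq\{y=b\}$ for $b\in A$.

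*Every $V_a$ meets every $W_b$.* From the start of $V_a$, go straight to a vertex of the same face with $y\le5$, and then follow a walk of cost at most 5 to $T$. This *tail* satisfies $y\le5$ and $|x-a|\le6$. Add a similar tail from the end of $V_a$ to $B$; it satisfies $y\ge q-5$. Extend $W_b$ to $L$ and $R$ in the same way.

The two extended curves meet, since $D$ is a disc. The first has $6\le x\le q-6$, and the second has $6\le y\le q-6$. No point of a tail satisfies both conditions, so the common point lies in $V_a\cap W_b$.

*A searcher sees points on at most six arcs $V_a$, and on at most six arcs $W_b$.* Suppose that $s$ sees $p\in V_a$. All four functions are at least 5 at $p$, and hence at least 4 at the vertices of a face containing $p$. So the walks given by (P2) cannot reach $\partial D$, and they stay in $D$. It follows that $|a-x(v_s)|\le3$, which leaves six values for $a$. The argument for $W_b$ is symmetric.

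Now take a schedule with $k$ searchers, where $6k<q-24$. At every time, some *cross* $V_a\cup W_b$ is unseen. By compactness, we can divide the schedule into finitely many closed intervals such that one cross is unseen throughout each interval. Crosses are path-connected, and any two of them meet. So during each interval the intruder can move, within the current cross, to a point of the next one. Thus $6\,ps(P)\ge q-24$. ∎

**Lemma 5.** *Put $M=24\,ps(P)+102$. Let $D$ be a disc with at least two faces whose boundary costs at most $M$. In polynomial time, and without knowing $M$, we can find a path $\pi$ of cost at most $M$ that cuts $D$ into two or more discs whose boundaries cost at most $M$.*

*Proof.* Let $c$ be the cost of $\partial D$, and let $q=\lfloor c/4\rfloor$. If $q\ge1$, take an optimal partition of $\partial D$ and group it into consecutive paths $L,T,R,B$ with at least $q$ links each. By optimality, each of them costs at least $q$.

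Assume that $\operatorname{dist}_D(L,R)<q$; the case $\operatorname{dist}_D(T,B)<q$ is symmetric. Let $\pi$ be a path in $D$ from $L$ to $R$ of cost less than $q$ that meets $L\cup R$ only at its ends. These ends divide $\partial D$ into two arcs, one containing $T$ and the other containing $B$. Each arc costs at least $q$ and at most $c-q$. In particular, $\pi$ is not contained in $\partial D$.

By planarity, $\pi$ visits its common vertices with either arc in their order along that arc. So $\pi$ cuts $D$ into at least two discs, each bounded by a subpath of $\pi$ and a subpath of one arc. Each such boundary costs at most $q+(c-q)=c$.

In the remaining case, either $q=0$ or Lemma 4 applies, so $c\le4q+3\le M-3$. Take an edge $uv$ of $\partial D$ and its face $uvw$ in $D$. If $w$ is interior to $D$, let $\pi=uwv$. Otherwise one of $uw,vw$ is not an edge of $\partial D$, and we let $\pi$ be that edge. Either way we obtain two discs whose boundaries cost at most $c+3$. ∎

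**Theorem 4.** *Given a polygon $P$ with holes, one can compute in polynomial time a schedule that clears $P$ with $O(ps(P)\log n)$ searchers.*

*Proof.* Remove one dummy face from the sphere. This leaves a disc that contains $P$ and has boundary cost 1. Apply Lemma 5 repeatedly until only single faces remain. Let a *squad* consist of as many searchers as the largest cost of any disc boundary or cutting path that occurs. This number is at most $M$.

Let $D$ be one of the discs, with $N$ faces, and put $t(N)=3+2\lfloor\log_2N\rfloor$. We claim that $t(N)$ squads, one of which initially sees $P\cap\partial D$, can detect every intruder that starts in $D$. We use induction on $N$.

If $N=1$, then either $P\cap D\subseteq\partial D$, or one more searcher steps into the free face $D$ and sees all of it.

Otherwise the first squad stays in place, and a second squad takes up posts that see the free edges of the cutting path. By (P1), an undetected intruder is now confined to one of the smaller discs. Each of these, except a largest one $D'$, has at most $N/2$ faces. By induction, the other $t(N)-2$ squads can search them one after another. Finally, a third squad takes up posts that see $P\cap\partial D'$. This releases all other squads, and we apply induction to $D'$.

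The number of faces is polynomial in $n$. Hence $O(\log n)$ squads suffice, and the schedule has polynomial size. ∎

## 7 Conclusions and Future Work

The search number of a simple polygon is determined up to a factor of 2 by its branching depth, and a schedule within this factor can be found in polynomial time. With holes, we achieve a logarithmic factor. Some questions remain.

- Can the factor 2 be lowered? Each level of our recursion uses one searcher on a diagonal and one on a window. When can a single searcher do both jobs?
- Is there a constant-factor approximation for polygons with holes?
- We made no attempt to optimize the run-time. Can the branching depth be computed in near-linear time?

## References

[1] N. Alon, P. Seymour, R. Thomas. Planar separators. *SIAM J. Discrete Math.* 7:184–193, 1994.

[2] T. Biedl, P. Demontigny. A 2-approximation for the height of maximal outerplanar graph drawings. arXiv:1702.01719, 2017.

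[3] A. Efrat, L. Guibas, S. Har-Peled, D. Lin, J. Mitchell, T. Murali. Sweeping simple polygons with a chain of guards. *Proc. SODA*, 2000.

[4] J. Ellis, I. Sudborough, J. Turner. The vertex separation and search number of a graph. *Inform. and Comput.* 113:50–79, 1994.

[5] S. Ghosh. *Visibility Algorithms in the Plane.* Cambridge University Press, 2007.

[6] L. Guibas, J. Hershberger, D. Leven, M. Sharir, R. Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. *Algorithmica* 2:209–233, 1987.

[7] L. Guibas, J.-C. Latombe, S. LaValle, D. Lin, R. Motwani. A visibility-based pursuit-evasion problem. *Internat. J. Comput. Geom. Appl.* 9:471–493, 1999.

[8] T. Olsen, A. Tumlin, N. Stiffler, J. O'Kane. A visibility roadmap sampling approach for a multi-robot visibility-based pursuit-evasion problem. arXiv:2102.09013, 2021.

[9] S.-M. Park, J.-H. Lee, K.-Y. Chwa. Visibility-based pursuit-evasion in a polygonal region by a searcher. *Proc. ICALP*, 2001.

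[10] T. Parsons. Pursuit-evasion in a graph. In *Theory and Applications of Graphs*, Springer, 1978.

[11] N. Stiffler, J. O'Kane. A complete algorithm for visibility-based pursuit-evasion with multiple pursuers. *Proc. ICRA*, 2014.

[12] S. Suri. On some link distance problems in a simple polygon. *IEEE Trans. Robotics and Automation* 6:108–113, 1990.

[13] I. Suzuki, M. Yamashita. Searching for a mobile intruder in a polygonal region. *SIAM J. Comput.* 21:863–888, 1992.

[14] M. Yamashita, H. Umemoto, I. Suzuki, T. Kameda. Searching for mobile intruders in a polygonal region by a group of mobile searchers. *Algorithmica* 31:208–236, 2001.

## Appendix: Computing the Depth

We first pass to finite sets. There are $O(n^2)$ hideouts in total. Their windows have polynomial bit-size, because the pocket construction is iterated only twice. Form the arrangement of these windows and $\partial P$. Let $X$ contain one point from every vertex, open edge and open face of the arrangement that lies in $P$, so that $|X|=O(n^4)$.

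An intersection of hideouts is non-empty if and only if it meets $X$. By induction, $br(Q)=br(Q\cap X)$ whenever $Q$ is $P$ or an intersection of hideouts. In particular, $br(P)\le1+\log_3|X|$.

Testing every diagonal recursively would take quasi-polynomial time. The next lemma shows that few tests are enough.

**Lemma 6.** *For $S\subseteq X$ and $k\ge1$, one can decide whether $S$ is $(k+1)$-branching in polynomial time, given an oracle for being $k$-branching. The oracle is called on subsets of $S$ of total size at most $9|S|$.*

*Proof.* Assign each point of $S$ to one triangle containing it. The *weight* of a set of triangles is the number of points assigned to them. To *test* a directed diagonal $d$, call the oracle on $S\cap K$ for every hideout $K$ of $d$. This decides whether $d$ is $k$-deep. The total size of these calls, the *price* of the test, is at most the weight of the triangles in $P_d$.

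Root the dual tree at a leaf, so that every triangle has at most two children. A *fork* is a triangle with two children such that both diagonals, directed towards the children, are $k$-deep. Every triangle with three $k$-deep sides is a fork.

Consider a subtree of weight $W$. We show how to find, at price at most $4W$, either that it has no fork, or a fork that is an ancestor of all its other forks. Walk down from its root, always to a child whose subtree has the largest weight. Test all diagonals that lead from this path to other children. This has price at most $W$.

If none of them is $k$-deep, then there is no fork by (M). Otherwise let $\Delta$ be the highest triangle on the path at which such a diagonal $d$ is $k$-deep. By (M), all forks of the subtree lie in the subtree of $\Delta$. Test the diagonal to the other child of $\Delta$, at price at most $W$. If it is $k$-deep, return $\Delta$. If not, all forks lie behind $d$, in a subtree of weight at most $W/2$, and we continue there. The total price is at most $2W(1+\frac12+\frac14+\cdots)=4W$.

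Apply this to the whole tree. If there is no fork, answer no. Otherwise let $\Delta$ be the fork found, and apply the same procedure to the subtrees of its two children.

If one of these contains a fork $\Delta'$, answer yes. Indeed, the third side of $\Delta'$ is $k$-deep by (M), because the other $k$-deep side of $\Delta$ lies behind it. Otherwise $\Delta$ is the only fork, and one test of its third side gives the answer. The total price is at most $4|S|+4|S|+|S|$. ∎

Calls on the empty set are answered at once. So deciding whether $S$ is $k$-branching makes at most $9^i|S|$ non-trivial calls at recursion level $i$. We only need $k\le2+\log_3|X|$, for which $9^k=O(|X|^2)$. Hence the branching depth of every subset of $X$ can be computed in polynomial time.

To obtain the schedule, follow the proof of Theorem 1, starting with $Q=P$. The sets $Q$ that arise in the recursion are intersections of hideouts, so we can find their deep diagonals, and hence the strip of Lemma 1, in polynomial time. The non-empty sets at any one level of the recursion are disjoint, so there are at most $|X|$ of them. Each contributes polynomially many straight moves through Lemma 2. This completes the proof of Theorem 3.
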